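\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newcommand{\nc}{\newcommand}
\nc{\ssec}{\subsection}
\nc{\sssec}{\subsubsection}
\nc{\on}{\operatorname}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}

\nc{\ul}{\underline}
\nc{\ol}{\overline}
\nc{\CY}{\mathcal{Y}}
\nc{\CZ}{\mathcal{Z}}
\nc{\CW}{\mathcal{W}}
\nc{\CF}{\mathcal{F}}
\nc{\bC}{\mathbf{C}}
\nc{\bP}{\mathbf{P}}
\nc{\uno}{\mathbf{1}}
\nc{\Fq}{\mathbb{F}_q}
\nc{\Ql}{\ol{\mathbb{Q}}_\ell}
\nc{\Shv}{\on{Shv}}
\nc{\uShv}{\ul{\on{Shv}}}
\nc{\co}{{\on{co}}}
\nc{\uco}[1]{\uShv(#1)_\co}
\nc{\uOm}{\ul{\Omega}}
\nc{\AGCat}{\on{AGCat}}
\nc{\DGCat}{\on{DGCat}}
\nc{\Corr}{\on{Corr}}
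\nc{\Sch}{\on{Sch}}
\nc{\Hom}{\on{Hom}}
\nc{\Maps}{\on{Maps}}
\nc{\Tr}{\on{Tr}}
\nc{\Fix}{\on{Fix}}
\nc{\Frob}{{\on{Frob}}}
\nc{\id}{{\on{id}}}
\nc{\tri}{\blacktriangle}
\nc{\Cren}{\on{C}^\cdot_\tri}
\nc{\eps}{\varepsilon}

\begin{document}

\title[Duality and trace in AGCat]{Duality and trace in $\AGCat$: \\ a proof by one base change}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Gaitsgory, Rozenblyum and Varshavsky proved the K\"unneth formula, self-duality and the trace formula
for the object of $\AGCat$ attached to an AG tame prestack. We give a shorter proof, in which the
duality is verified by one base change. The proof needs a weaker hypothesis, and it shows that
the notions of tame, universally tame and AG tame prestack coincide.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

\ssec{What is being proved?}

\sssec{}

Categories of $\ell$-adic sheaves do not satisfy the K\"unneth formula. Following a suggestion of Drinfeld,
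the paper \cite{GRV} replaces $\DGCat$ by a symmetric monoidal 2-category $\AGCat$, in which
schemes do satisfy it. Its main theorem says that the good behavior of schemes
is shared by a large class of prestacks.

\sssec{}

A prestack $\CY$ gives rise to two objects of $\AGCat$:
\begin{equation} \label{e:two objects}
\uShv(\CY):=\underset{X\to \CY}{\on{lim}}\, \uShv(X), \qquad
\uco{\CY}:=\underset{X\to \CY}{\on{colim}}\, \uShv(X).
\end{equation}
Here $X$ runs over schemes, and the transition maps are $!$-pullbacks and $*$-pushforwards, respectively.
When the diagonal $\Delta$ of $\CY$ is schematic, one has a comparison map and its underlying functor
$$\uOm_\CY:\uco{\CY}\to \uShv(\CY), \qquad \Omega_\CY:\Shv(\CY)_\co\to \Shv(\CY).$$

In the terminology of \cite{GRV}, \emph{tame} means that $\Omega_\CY$ is invertible,
\emph{universally tame} means that $\uOm_\CY$ is invertible, and \emph{AG tame} means that
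$\uOm_\CY$ and $\uOm_{\CY\times \CY}$ are both invertible.

\medskip

We work over an arbitrary base scheme $B$, and write $p_\CY:\CY\to B$ for the projection.
The rest of the notation in the following statement is recalled in Sect.~\ref{s:setup}.

\begin{thm} \label{t:main}
Let $\CY$ be a prestack with a schematic diagonal. Assume that
\begin{equation} \label{e:hyp}
\omega_\CY \text{ belongs to the essential image of } \Omega_\CY. \tag{$*$}
\end{equation}
Then:

\smallskip

\noindent{\em(a)} $\CY$ is AG tame.

\smallskip

\noindent{\em(b)} For every prestack $\CY'$, the map
$\boxtimes:\uShv(\CY)\otimes \uShv(\CY')\to \uShv(\CY\times \CY')$ is an isomorphism.

\smallskip

\noindent{\em(c)} The object $\uShv(\CY)$ is dualizable and self-dual. In terms of {\em(b)}, the unit and the counit are
$$\uno \xrightarrow{\ \Delta_*(\omega_\CY)\ } \uShv(\CY\times \CY) \quad \text{and} \quad
\uShv(\CY\times \CY)\xrightarrow{\ (p_\CY)_\tri\circ \Delta^!\ } \uno.$$

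\smallskip

\noindent{\em(d)} For $\CF\in \Shv(\CY\times \CY)$, let $\ul{[\CF]}$ be the endomorphism of $\uShv(\CY)$ with kernel $\CF$.
Then, functorially in $\CF$,
$$\Tr(\ul{[\CF]},\uShv(\CY))\simeq \Cren(\CY,\Delta^!(\CF)).$$
\end{thm}

\sssec{}

An AG tame prestack obviously satisfies \eqref{e:hyp}. For such a prestack, (b)--(d) are the main theorem
of \cite{GRV}. It is announced there in Sect.~0.4.5 and proved in Sects.~3.4--3.7 and 5.2.
Point (a) appears to be new.

\ssec{Why is this proof shorter?}

\sssec{}

The argument in \cite{GRV} reaches the duality indirectly. It shows that $\AGCat$ has internal Homs,
and computes those out of $\uco{\CY}$. It uses the hypothesis on $\CY\times \CY$ to obtain the K\"unneth
formula for the square, and concludes by an abstract criterion of dualizability. The trace formula
requires explicit duality data, so a second argument then identifies the unit, the duals of
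pullback maps, and the counit.

\sssec{}

We start from the duality data instead. The object $\uco{\CY}$ always carries the pairing
$(p_\CY)_*\circ \Delta^!$. If $\Omega_\CY(w)\simeq \omega_\CY$, we take $\Delta_*(w)$ as the unit.
The triangle identity can be tested on schemes $f:X\to \CY$, where it reads
$$(f\times \id)^!\,\Delta_*(w)\simeq (\Gamma_f)_*\,f^!(w)\simeq (\Gamma_f)_*(\omega_X),$$
with $\Gamma_f$ the graph of $f$. The first isomorphism is base change, and the second is the hypothesis.

\medskip

This computation replaces both of the above arguments. It involves no internal Homs and no assumption
on $\CY\times \CY$, and it leaves no duality data to be identified afterwards.

\ssec{What comes from earlier work?}

\sssec{}

All the definitions are those of \cite{GRV}. So are the extension of cosheaves to correspondences,
the passage from dualizability to the K\"unneth formula, and the passage from the duality data to traces.
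We include proofs of these steps, so that no result of \cite{GRV} is used as an input. Our contribution
is Proposition~\ref{p:key}, together with the route to the theorem through it.

\sssec{}

The model for that proposition is the familiar self-duality given by the diagonal,
see \cite{BFN} and \cite[Chapter 9]{GR}, or the self-duality of a Frobenius algebra, see \cite[Sect. 4.6.5]{HA}.
Informally, $\uco{\CY}$ is a Frobenius algebra that may lack a unit, and \eqref{e:hyp} provides one.

\medskip

For D-modules on non-quasi-compact stacks, the ``co'' category and the analog of $\Omega_\CY$
(the naive pseudo-identity functor) are studied in \cite{DG} and \cite{Ga}. The category $\AGCat$ is an instance
of the presentable category of kernels, see \cite[Appendix to Lecture V]{Sc} and \cite[Sect. 2.1]{RC}.
In that theory the generating objects, which for us are the schemes, are self-dual by construction.
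Theorem~\ref{t:main} is about limits of such objects.

\ssec{Structure of the paper}

Sect.~\ref{s:setup} sets up the definitions, and Sect.~\ref{s:proof} proves Theorem~\ref{t:main}.
In Sect.~\ref{s:cor} we deduce permanence properties of tameness and compute the trace of Frobenius.
We do not revisit the comparison with local terms in \cite[Sects. 5.4--5.5]{GRV}, which builds on the
main theorem and on \cite{GV}.

\ssec{Conventions}

Categories are $\infty$-categories, and questions of size are treated as in \cite[Sect. 2.3]{GRV}.
Schemes are separated and of finite type over an algebraically closed field $k$.
Prestacks are classical and locally of finite type. A map is \emph{schematic} if its base change to
any scheme is a scheme in this sense.

\medskip

All schemes, prestacks and products are over $B$, which we omit from the notation.
Thus $\Sch$ and $\AGCat$ stand for $\Sch_{/B}$ and $\AGCat_{/B}$. Traces take values in $\Shv(B)$,
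which is $\on{Vect}$ when $B=\on{Spec}(k)$.

\section{Sheaves and cosheaves} \label{s:setup}

In this section we recall the objects and maps that appear in Theorem~\ref{t:main}.

\ssec{The category \texorpdfstring{$\AGCat$}{AGCat}}

\sssec{}

Consider the symmetric monoidal $\DGCat$-enriched category whose objects are schemes, and in which
the morphisms from $X_1$ to $X_2$ form the category $\Shv(X_1\times X_2)$. By definition, $\AGCat$ is the category of
enriched presheaves on it. Write $\Hom(P,Q)$ for the DG category of 1-morphisms in $\AGCat$.
We only use the following properties:

\begin{itemize}

\item $\AGCat$ has limits and colimits, and $\Hom(P,Q)$ sends colimits in $P$ and limits in $Q$ to limits;

\smallskip

\item $\AGCat$ is symmetric monoidal, and $\otimes$ preserves colimits in each variable;

\smallskip

\item There is a symmetric monoidal functor $\uShv:\Corr(\Sch)\to \AGCat$;

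\smallskip

\item $\Hom(\uno,-)$ preserves colimits, and $\Hom(\uno,\uShv(-))\simeq \Shv(-)$.

\end{itemize}

These are general features of enriched presheaves: the functor $\uShv$ comes from the Yoneda embedding,
$\Hom(\uno,-)$ is evaluation at $B$, and limits and colimits are computed value-wise.

\sssec{}

Define $\uShv(\CY)$ and $\uco{\CY}$ by \eqref{e:two objects}. Applying $\Hom(\uno,-)$ to them gives the DG categories
$\Shv(\CY)$ and $\Shv(\CY)_\co$. Accordingly, we regard sheaves and cosheaves as 1-morphisms out of $\uno=\uShv(B)$.
In this way $\omega_\CY$ is the 1-morphism $p_\CY^!$, i.e., the compatible family $(\omega_X)_{X\to \CY}$.

\sssec{} \label{sss:cofinal}

For prestacks $\CY_1$ and $\CY_2$, the product functor
$$\Sch_{/\CY_1}\times \Sch_{/\CY_2}\to \Sch_{/\CY_1\times \CY_2}$$
has the left adjoint $X\mapsto (X,X)$, and hence is cofinal. The map $\boxtimes$ is the canonical map
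\begin{equation} \label{e:boxtimes}
\uShv(\CY_1)\otimes \uShv(\CY_2)\to
\underset{X_1\to \CY_1,\, X_2\to \CY_2}{\on{lim}}\, \uShv(X_1)\otimes \uShv(X_2)\simeq \uShv(\CY_1\times \CY_2).
\end{equation}

\ssec{Functoriality of cosheaves}

\sssec{}

Let $\Corr'$ be the following symmetric monoidal category. Its objects are prestacks with a schematic diagonal.
Its morphisms are correspondences $\CY_1\leftarrow \CZ\to \CY_2$ in which the map to $\CY_1$ is schematic.
It contains $\Corr(\Sch)$ as a full symmetric monoidal subcategory.

\medskip

A prestack with a schematic diagonal takes values in ordinary groupoids. Hence $\Corr'$ is a $(2,1)$-category,
and a naturality statement in it involves only the usual compatibilities of fiber products.

\begin{lem} \label{l:co}
The assignment $\CY\mapsto \uco{\CY}$ is a symmetric monoidal functor $\Corr'\to \AGCat$
that extends $\uShv:\Corr(\Sch)\to \AGCat$.
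\end{lem}

\begin{proof}

For a symmetric monoidal category $\bC$, the category $\bP(\bC)$ of presheaves of spaces
is the free cocomplete symmetric monoidal category on $\bC$ whose tensor product preserves colimits in each variable
(\cite[Proposition 4.8.1.10 and Corollary 4.8.1.12]{HA}). Consider the composition
$$\Corr'\to \bP(\Corr')\to \bP(\Corr(\Sch))\to \AGCat$$
of the Yoneda embedding, restriction, and the colimit-preserving extension of $\uShv$.
The outer arrows are symmetric monoidal, and the middle one is right adjoint to a symmetric monoidal functor.
So the composition is right-lax symmetric monoidal. It extends $\uShv$, because $\Corr(\Sch)$ is a full subcategory.

\medskip

Its value on $\CY$ is the colimit of $\uShv(X)$ over all correspondences $X\leftarrow Z\to \CY$ of $\Corr'$ with $X$ a scheme.
The functor from $\Sch_{/\CY}$ to this index category has a left adjoint, namely
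$(X\leftarrow Z\to \CY)\mapsto (Z\to \CY)$. So it is cofinal, and the value is $\uco{\CY}$.

\medskip

Since $\otimes$ preserves colimits, the right-lax structure map for $\CY_1$ and $\CY_2$ is
$$\underset{X_1\to \CY_1,\, X_2\to \CY_2}{\on{colim}}\, \uShv(X_1\times X_2)\to
\underset{X\to \CY_1\times \CY_2}{\on{colim}}\, \uShv(X).$$
It is an isomorphism by Sect.~\ref{sss:cofinal}.

\end{proof}

\sssec{}

Thus on cosheaves we have $g_*$ for all maps $g$ and $g^!$ for schematic maps $g$, and they satisfy base change.
From now on we identify $\uco{\CY_1}\otimes \uco{\CY_2}$ with $\uco{\CY_1\times \CY_2}$.

\ssec{The comparison map}

\sssec{}

Let $\CY$ have a schematic diagonal. Then each map $f:X\to \CY$ from a scheme is schematic, and $\uOm_\CY$
is the map to the limit $\uShv(\CY)$ whose components are
$$f^!:\uco{\CY}\to \uShv(X).$$
Its component from $\uShv(X_1)$ to $\uShv(X_2)$ is given by the correspondence
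$X_1\leftarrow X_1\times_\CY X_2\to X_2$, so this is the map of \cite[Sect. 3.4]{GRV}.

\sssec{}

For a schematic map $g$, the pushforward $g_*$ on $\uShv(-)$ is defined componentwise by the base change formula.
Comparing components, we get
\begin{equation} \label{e:Omega}
\uOm\circ g^!\simeq g^!\circ \uOm, \qquad \uOm\circ g_*\simeq g_*\circ \uOm, \qquad
\uOm_{\CY_1\times \CY_2}\simeq \boxtimes\circ (\uOm_{\CY_1}\otimes \uOm_{\CY_2}).
\end{equation}

\sssec{}

For any map $g$ between universally tame prestacks, one sets $g_\tri:=\uOm\circ g_*\circ \uOm^{-1}$.
The functor $\Shv(\CY)\to \Shv(B)$ induced by $(p_\CY)_\tri$ is denoted $\Cren(\CY,-)$.

\section{Proof of the main theorem} \label{s:proof}

In this section $\CY$ is a prestack with a schematic diagonal. The letter $f$ denotes an object
$f:X\to \CY$ of $\Sch_{/\CY}$, and $\Gamma_f:X\to X\times \CY$ is its graph.

\ssec{Maps out of cosheaves}

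\sssec{}

A scheme $X$ is self-dual in $\Corr'$. The corresponding transposition
$$\Maps_{\Corr'}(X\times \CZ_1,\CZ_2)\simeq \Maps_{\Corr'}(\CZ_1,X\times \CZ_2)$$
is tautological: both sides classify prestacks $\CW$ over $X\times \CZ_1\times \CZ_2$ that are schematic over $\CZ_1$.
For a map of schemes $g:X'\to X$, precomposition with $g_*$ on the left and postcomposition with $g^!$ on the right
both replace $\CW$ by $X'\times_X \CW$.

\medskip

Symmetric monoidal functors preserve duality. So for $P,Q\in \AGCat$ we have a transposition
$$\Hom(\uShv(X)\otimes P,Q)\simeq \Hom(P,\uShv(X)\otimes Q),$$
which is natural in $X$, $P$ and $Q$, and is compatible with the previous one under Lemma~\ref{l:co}.
Passing to the limit over $f$, we obtain an equivalence
\begin{equation} \label{e:tau}
\tau:\Hom(\uco{\CY}\otimes P,Q)\overset{\sim}\longrightarrow \underset{f}{\on{lim}}\, \Hom(P,\uShv(X)\otimes Q).
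\end{equation}
The $f$-component of $\tau(\phi)$ is the transpose of $\phi\circ (f_*\otimes \id)$.

\sssec{}

Define the pairing
$$\eps_\CY:=(p_\CY)_*\circ \Delta^!:\uco{\CY}\otimes \uco{\CY}\to \uno.$$
It attaches to each $K:\uno\to \uco{\CY}\otimes Q$ the map
$$T_K:=(\eps_\CY\otimes \id_Q)\circ (\id\otimes K):\uco{\CY}\to Q.$$

\sssec{}

We have Cartesian squares, natural in $f$:
\begin{equation} \label{e:square}
\begin{CD}
X @>{\Gamma_f}>> X\times \CY \\
@V{f}VV @VV{f\times \id}V \\
\CY @>{\Delta}>> \CY\times \CY.
\end{CD}
\end{equation}
In particular, the maps $(\Gamma_f)_*:\uShv(X)\to \uShv(X)\otimes \uco{\CY}$ commute with $!$-pullbacks in $X$.
So they send compatible families to compatible families.

\begin{lem} \label{l:tau}
There are isomorphisms of compatible families:
$$\text{\em(a) } \tau(\id_{\uco{\CY}})\simeq \bigl((\Gamma_f)_*(\omega_X)\bigr)_f, \qquad
\text{\em(b) } \tau(\eps_\CY)\simeq (f^!)_f, \qquad
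\text{\em(c) } \tau(T_K)\simeq \bigl((f^!\otimes \id_Q)\circ K\bigr)_f.$$
\end{lem}

\begin{proof}

Points (a) and (b) already hold in $\Corr'$. The map $f_*$ is the correspondence
$X\overset{\id}\longleftarrow X\overset{f}\longrightarrow \CY$. Its transpose is
$B\longleftarrow X\overset{\Gamma_f}\longrightarrow X\times \CY$, which is $(\Gamma_f)_*\circ p_X^!$.

\medskip

By \eqref{e:square}, the map $\eps_\CY\circ (f_*\otimes \id)$ is the correspondence
$X\times \CY\overset{\Gamma_f}\longleftarrow X\longrightarrow B$. Its transpose is
$\CY\overset{f}\longleftarrow X\overset{\id}\longrightarrow X$, which is $f^!$.

\medskip

In all these families, the transition isomorphism for a map $X'\to X$ over $\CY$ is the canonical isomorphism
$X'\times_X X\simeq X'$. So the identifications are natural in $f$.

\medskip

Transposition commutes with $(-)\otimes \id_Q$ and with precomposition in $P$. Hence (b) implies (c).

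\end{proof}

\begin{cor} \label{c:perfect}
If $\eps_\CY$ is the counit of a duality, then $\uOm_\CY$ is an isomorphism.
\end{cor}

\begin{proof}

For every $P$ we have the equivalences
$$\Hom(P,\uco{\CY})\xrightarrow{\ a\mapsto \eps_\CY\circ (\id\otimes a)\ } \Hom(\uco{\CY}\otimes P,\uno)
\overset{\tau}\longrightarrow \Hom(P,\uShv(\CY)).$$
By Lemma~\ref{l:tau}(b), their composition is $a\mapsto \uOm_\CY\circ a$. Now apply the Yoneda lemma.

\end{proof}

\ssec{The duality}

\sssec{}

Here is the main step:

\begin{prop} \label{p:key}
Let $w\in \Shv(\CY)_\co$ satisfy $\Omega_\CY(w)\simeq \omega_\CY$. Then $u:=\Delta_*(w)$ and $\eps_\CY$
are the unit and the counit of a self-duality of $\uco{\CY}$.
\end{prop}

\begin{proof}

By the definition of $\Omega_\CY$, the hypothesis says that the compatible families $(f^!(w))_f$ and $(\omega_X)_f$
are isomorphic. We use, in this order, Lemma~\ref{l:tau}(c), base change for \eqref{e:square}, the hypothesis,
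and Lemma~\ref{l:tau}(a):
$$\tau(T_u)\simeq \bigl((f\times \id)^!\,\Delta_*(w)\bigr)_f\simeq \bigl((\Gamma_f)_*\,f^!(w)\bigr)_f\simeq
\bigl((\Gamma_f)_*(\omega_X)\bigr)_f\simeq \tau(\id).$$
Since $\tau$ is an equivalence, we get the triangle identity
$$T_u=(\eps_\CY\otimes \id)\circ (\id\otimes u)\simeq \id.$$
The diagonal is invariant under the swap of the factors, and hence so are $u$ and $\eps_\CY$. Therefore
$(\id\otimes \eps_\CY)\circ (u\otimes \id)\simeq T_u\simeq \id$, which is the other triangle identity.

\end{proof}

\ssec{Proof of Theorem~\ref{t:main}}

Choose $w$ as in Proposition~\ref{p:key}. It exists by \eqref{e:hyp}.

\sssec{Point {\rm(a)}} \label{sss:a}

By the proposition, $\eps_\CY$ is the counit of a duality. Up to a permutation of the factors,
$\eps_{\CY\times \CY}$ is $\eps_\CY\otimes \eps_\CY$, so it is the counit of a duality as well.
By Corollary~\ref{c:perfect}, both $\uOm_\CY$ and $\uOm_{\CY\times \CY}$ are isomorphisms.

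\medskip

In particular, $w\simeq \Omega_\CY^{-1}(\omega_\CY)$ is canonical, and $\uShv(\CY)\simeq \uco{\CY}$ is dualizable.

\sssec{Point {\rm(b)}}

Tensoring with a dualizable object preserves limits. Applying this to $\uShv(\CY)$, and then to
$\uShv(X')$ for schemes $X'$, we obtain
$$\uShv(\CY)\otimes \uShv(\CY')\simeq \underset{X'\to \CY'}{\on{lim}}\, \uShv(\CY)\otimes \uShv(X')\simeq
\underset{X'\to \CY'}{\on{lim}}\ \underset{X\to \CY}{\on{lim}}\, \uShv(X)\otimes \uShv(X').$$
This composition is the map \eqref{e:boxtimes}.

\sssec{Point {\rm(c)}}

Transport the duality of Proposition~\ref{p:key} along $\uOm_\CY$, and identify
$\uShv(\CY)\otimes \uShv(\CY)$ with $\uShv(\CY\times \CY)$ by (b). By \eqref{e:Omega}, the unit and the counit become
$$\on{unit}=\uOm_{\CY\times \CY}\circ \Delta_*(w)\simeq \Delta_*(\omega_\CY), \qquad
\on{counit}=(p_\CY)_*\circ \Delta^!\circ \uOm_{\CY\times \CY}^{-1}\simeq (p_\CY)_\tri\circ \Delta^!.$$

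\sssec{Point {\rm(d)}}

View $\CF$ as a map $\uno\to \uShv(\CY)\otimes \uShv(\CY)$. The endomorphism with kernel $\CF$ is
$$\ul{[\CF]}:=(\on{counit}\otimes \id)\circ (\id\otimes \CF).$$
The triangle identity gives $(\id\otimes \ul{[\CF]})\circ \on{unit}\simeq \CF$. Since the counit is symmetric,
$$\Tr(\ul{[\CF]},\uShv(\CY))\simeq \on{counit}\circ (\id\otimes \ul{[\CF]})\circ \on{unit}\simeq
\on{counit}\circ\, \CF\simeq \Cren(\CY,\Delta^!(\CF)).$$
Each of these isomorphisms is functorial in $\CF$. \qed

\begin{rem}

Our $\ul{[\CF]}$ is the same endomorphism as in \cite[Sect. 5.2]{GRV}. The definition there amounts to the formula
$$\tau(\ul{[\CF]}\circ \uOm_\CY)\simeq \bigl((f\times \id)^!(\CF)\bigr)_f.$$
With our definition, $\ul{[\CF]}\circ \uOm_\CY\simeq T_K$ for $K=(\uOm_\CY^{-1}\otimes \id)\circ \CF$,
so this formula holds by Lemma~\ref{l:tau}(c).

\end{rem}

\section{Consequences} \label{s:cor}

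In this section we first record what Theorem~\ref{t:main} says about tameness. We then recover the fixed point
formulas of \cite[Sects. 5.2 and 5.5]{GRV}, with fewer hypotheses.

\ssec{Tameness}

\sssec{}

The three versions of tameness need not be distinguished:

\begin{cor} \label{c:tame} \hfill

\smallskip

\noindent{\em(a)} For a prestack with a schematic diagonal, each of the properties ``tame'', ``universally tame'' and
``AG tame'' is equivalent to \eqref{e:hyp}.

\smallskip

\noindent{\em(b)} A product of two tame prestacks is tame.

\smallskip

\noindent{\em(c)} If $g:\CZ\to \CY$ is schematic and $\CY$ is tame, then $\CZ$ is tame.

\end{cor}

\begin{proof}

The implications AG tame $\Rightarrow$ universally tame $\Rightarrow$ tame $\Rightarrow$ \eqref{e:hyp}
are immediate, and Theorem~\ref{t:main}(a) closes the cycle. For (b), argue as in Sect.~\ref{sss:a},
using $\eps_{\CY_1}\otimes \eps_{\CY_2}$. In (c), the diagonal of $\CZ$ is schematic, and if
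$\Omega_\CY(w)\simeq \omega_\CY$, then $\Omega_\CZ(g^!(w))\simeq g^!(\omega_\CY)\simeq \omega_\CZ$ by \eqref{e:Omega}.

\end{proof}

\ssec{Correspondences and Frobenius}

\sssec{}

Let $\CY$ and $\CZ$ be tame, and let $c:\CZ\to \CY\times \CY$ be any map. Set
$\Fix(c):=\CZ\times_{\CY\times \CY}\CY$.

\begin{cor} \label{c:fix}
The prestack $\Fix(c)$ is tame, and
$$\Tr(\ul{[c_\tri(\omega_\CZ)]},\uShv(\CY))\simeq \Cren(\Fix(c),\omega_{\Fix(c)}).$$
\end{cor}

\begin{proof}

The projection $g:\Fix(c)\to \CZ$ is a base change of $\Delta$, so $\Fix(c)$ is tame by Corollary~\ref{c:tame}(c).
Put $w:=\Omega_\CZ^{-1}(\omega_\CZ)$. By Theorem~\ref{t:main}(d), formula \eqref{e:Omega} and base change for cosheaves,
the trace is
$$(p_\CY)_*\,\Delta^!\,c_*(w)\simeq (p_{\Fix(c)})_*\,g^!(w).$$
It remains to note that $g^!(w)\simeq \Omega_{\Fix(c)}^{-1}(\omega_{\Fix(c)})$.

\end{proof}

\sssec{}

Now let $k=\ol{\mathbb{F}}_q$ and $B=\on{Spec}(k)$, and let $\CY$ be an algebraic stack defined over $\Fq$.
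We use a standard consequence of Lang's theorem (see \cite{GV}): the stack $\CY^\Frob$ of fixed points
of the geometric Frobenius is the discrete groupoid $\CY(\Fq)$. That is, it is the disjoint union,
over the isomorphism classes of $y\in \CY(\Fq)$, of the classifying stacks $\on{pt}/G_y$ of the finite groups
$G_y=\on{Aut}_{\CY(\Fq)}(y)$.

\begin{cor}
If $\CY$ is tame, then $\Tr(\Frob_\tri,\uShv(\CY))$ is the space of finitely supported $\Ql$-valued functions on
the set of isomorphism classes of $\CY(\Fq)$. For quasi-compact $\CY$, this is the space of all functions.
\end{cor}

\begin{proof}

Take $\CZ=\CY$ and $c=(\id,\Frob)$. In the notation of Proposition~\ref{p:key}, we have
$c_*(w)\simeq (\id\otimes \Frob_*)\circ u$. Hence $T_{c_*(w)}\simeq \Frob_*\circ T_u\simeq \Frob_*$ on cosheaves,
i.e., $\ul{[c_\tri(\omega_\CY)]}\simeq \Frob_\tri$. By Corollary~\ref{c:fix}, the trace is
$\Cren(\CY^\Frob,\omega_{\CY^\Frob})$.

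\medskip

Consider the functor $\bigoplus_y \on{C}^\cdot(\on{pt}/G_y,-)$ on $\Shv(\CY^\Frob)$. It preserves colimits,
because the groups $G_y$ are finite and $\Ql$ has characteristic zero. For a scheme $f:X\to \CY^\Frob$,
its composition with $f_*$ is $\on{C}^\cdot(X,-)$, naturally in $f$. So its composition with $\Omega_{\CY^\Frob}$ is
$(p_{\CY^\Frob})_*$, which means that it is $\Cren(\CY^\Frob,-)$.
Since $\omega_{\CY^\Frob}$ is the constant sheaf, the trace is $\bigoplus_y \Ql$.

\end{proof}

\begin{thebibliography}{GRV}

\bibitem[BFN]{BFN} D.~Ben-Zvi, J.~Francis and D.~Nadler,
\emph{Integral transforms and Drinfeld centers in derived algebraic geometry},
J. Amer. Math. Soc. \textbf{23} (2010), 909--966.

\bibitem[DG]{DG} V.~Drinfeld and D.~Gaitsgory,
\emph{Compact generation of the category of D-modules on the stack of $G$-bundles on a curve},
arXiv:1112.2402.

\bibitem[Ga]{Ga} D.~Gaitsgory,
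\emph{A ``strange'' functional equation for Eisenstein series and miraculous duality on the moduli stack of bundles},
arXiv:1404.6780.

\bibitem[GR]{GR} D.~Gaitsgory and N.~Rozenblyum,
\emph{A study in derived algebraic geometry, Vol. I: Correspondences and duality},
Mathematical Surveys and Monographs \textbf{221}, AMS, 2017.

\bibitem[GRV]{GRV} D.~Gaitsgory, N.~Rozenblyum and Y.~Varshavsky,
\emph{Applications of (higher) categorical trace I: the definition of AGCat},
arXiv:2512.21726.

\bibitem[GV]{GV} D.~Gaitsgory and Y.~Varshavsky,
\emph{Local terms for the categorical trace},
arXiv:2012.14257.

\bibitem[HA]{HA} J.~Lurie, \emph{Higher Algebra}, 2017.

\bibitem[RC]{RC} J.~E.~Rodr\'iguez Camargo,
\emph{Cartier duality for gerbes of vector bundles},
arXiv:2512.24967.

\bibitem[Sc]{Sc} P.~Scholze, \emph{Six-functor formalisms}, lecture notes.

\end{thebibliography}

\end{document}
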